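\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\tom}{\tilde{\omega}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Harmonic $2$-forms on almost Hermitian $4$-manifolds]{On $(d+d^c)$-harmonic and $(d+d^\Lambda)$-harmonic $2$-forms on almost Hermitian $4$-manifolds: a proof without the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32Q60, 53D15; Secondary: 53C15, 32J15}

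\begin{abstract}
We derive the Sillari--Tomassini decompositions of $\HH^2_{d+d^c}$ and $\HH^2_{d+d^\Lambda}$ on a compact almost Hermitian $4$-manifold from Stokes' theorem and the Hodge decomposition alone. The second decomposition needs a correction, which we provide. We also show that the formula $h^2_{d+d^c}=b^-+1+h^-_J$ does not require Gauduchon's existence theorem, and we deduce the Bott-Chern numbers of compact complex surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,\omega,g)$ be a compact almost Hermitian manifold, and put $d^c:=J^{-1}dJ$ and $d^\Lambda:=(d^c)^*$. Sillari and Tomassini \cite{ST23a,ST23b} introduced fourth-order Laplacians on $M$ whose kernels on $k$-forms are
\begin{align*}
\HH^k_{d+d^c}&=\{\alpha : d\alpha=0,\ d^c\alpha=0,\ (dd^c)^*\alpha=0\},\\
\HH^k_{d+d^\Lambda}&=\{\alpha : d\alpha=0,\ d^\Lambda\alpha=0,\ (dd^\Lambda)^*\alpha=0\}.
\end{align*}
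For integrable $J$ the first space represents Bott-Chern cohomology \cite{Sch07}, and for closed $\omega$ the second represents a symplectic cohomology of Tseng and Yau \cite{TY12}. In general it is not clear whether their dimensions $h^k_{d+d^c}$, $h^k_{d+d^\Lambda}$ vary with the metric. The analogous Dolbeault numbers do, by Holt and Zhang's answer to a problem of Kodaira and Spencer \cite{HZ22}.
\vspace{.2cm}

The main theorem of \cite{ST23b}, Theorem A there, describes both spaces for $2$-forms in dimension $4$. We prove it in the following form (Theorems \ref{thm:ddc} and \ref{thm:ddlambda}). Here $\HH^-_g$ and $\HH^{(2,0)(0,2)}_J$ are the spaces of $d$-harmonic $2$-forms that are anti-self-dual and $J$-anti-invariant, respectively. Their dimensions are $b^-$ and $h^-_J$.

\begin{thmx}\label{thm:A}
Let $(M,J,\omega,g)$ be a compact connected almost Hermitian $4$-manifold, and let $(\tom,\tilde g)$ be a Gauduchon metric conformal to $(\omega,g)$.
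\begin{itemize}
\item[(i)] There is an anti-self-dual form $\gamma_0$ such that
\[
\HH^2_{d+d^c}=\C\langle\tom+\gamma_0\rangle\oplus\HH^-_g\oplus\HH^{(2,0)(0,2)}_J .
\]
Hence $h^2_{d+d^c}=b^-+1+h^-_J$ for every $J$-compatible metric.
\item[(ii)] If $\PH^2_{d+d^\Lambda}$ is the subspace of primitive forms in $\HH^2_{d+d^\Lambda}$, then
\[
\HH^2_{d+d^\Lambda}=
\begin{cases}
\C\langle\tom\rangle\oplus\PH^2_{d+d^\Lambda}&\text{if } d\tom=0,\\
\PH^2_{d+d^\Lambda}&\text{if } d\tom\neq0.
\end{cases}
\]
\end{itemize}
\end{thmx}

In \cite{ST23b}, part (ii) is printed with $\omega$ in place of $\tom$. That version fails when $\omega$ is not closed but is conformal to a closed form (Example \ref{ex:torus}). In every other case it agrees with ours (Remark \ref{rem:compare}).
\vspace{.2cm}

The closest earlier work concerns Bott-Chern harmonic $(1,1)$-forms. Piovani and Tomassini \cite[Theorem 4.3]{PT22} proved that their $\tom$-component is constant. To do so they expand a second-order operator in a local frame, check its strong ellipticity and apply the strong maximum principle. Holt \cite[Theorem 4.2]{Hol22} then constructed $\gamma_0$. The proof in \cite{ST23b} invokes the argument of \cite{PT22} for both decompositions. For the dimension formula it also needs Gauduchon's existence theorem \cite{Gau77}, whose proof applies the maximum principle again (see the account in \cite[Section 2]{Ang26}).

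We keep the standard splitting of $2$-forms and Holt's form $\gamma_0$, and we remove both of these analytic inputs. The argument of \cite{PT22} is replaced by a one-line application of Stokes' theorem (Lemma \ref{lem:stokes}), after which both decompositions are linear algebra. The mechanism of that lemma is the familiar Green identity for Gauduchon metrics, cf.\ \cite{Gau84}. A reader who accepts that Gauduchon metrics exist needs nothing more. Proposition \ref{prop:noG} is a short optional supplement, which obtains the dimension formula without their existence.
\vspace{.2cm}

As an application we recover Theorem C of \cite{ST23b} (Theorem \ref{thm:BC}).

\begin{thmx}\label{thm:B}
The Bott-Chern numbers of a compact connected complex surface are symmetric in $p,q$. They are $h^{0,0}_{BC}=h^{2,2}_{BC}=1$ and
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & h^{1,0}_{BC} & h^{2,0}_{BC} & h^{1,1}_{BC} & h^{2,1}_{BC}\\ \hline
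b_1\text{ even} & \frac{b_1}{2} & \frac{b^+-1}{2} & b^-+1 & \frac{b_1}{2}\\
b_1\text{ odd} & \frac{b_1-1}{2} & \frac{b^+}{2} & b^-+1 & \frac{b_1+1}{2}
\end{array}
\]
\end{thmx}

The proof in \cite{ST23b} combines the classical Hodge numbers of surfaces with results of Teleman \cite{Tel06} and with the Buchdahl--Lamari theorem on the existence of K\"ahler metrics. Ours needs neither of the last two. Stelzig and Wilson \cite[Section 4.1]{SW23} have a different approach through double complexes. The remaining results of \cite{ST23b} are not treated here.

\section{Preliminaries}

Throughout, $(M,J,\omega,g)$ is a compact connected almost Hermitian $4$-manifold without boundary, and forms are smooth and complex-valued. We let $J$ act on $(p,q)$-forms as $i^{p-q}$. This action is real, respects wedge products and fixes $\omega$. The Hodge star is $\C$-linear, and we have $d^*=-*d*$ and $d^\Lambda=-*d^c*$. Since $d^c=dJ$ on $3$-forms, the definitions give, for a $2$-form $\alpha$,
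\begin{align}
\alpha\in\HH^2_{d+d^c}&\iff d\alpha=0,\quad dJ\alpha=0,\quad dJd*\alpha=0,\label{eq:c}\\
\alpha\in\HH^2_{d+d^\Lambda}&\iff d\alpha=0,\quad dJ*\alpha=0,\quad d^cd^*\alpha=0.\label{eq:l}
\end{align}
A metric $(\tom,\tilde g)$ is \emph{Gauduchon} if $dd^c\tom=0$, that is, if the $3$-form $Jd\tom$ is closed.
\vspace{.2cm}

We use two pointwise facts. Both are read off from an orthonormal coframe in which $\omega=e^1\wedge e^2+e^3\wedge e^4$. First,
\begin{equation}\label{eq:one}
J\xi\wedge\omega=-*\xi\qquad\text{for every $1$-form }\xi .
\end{equation}
Second, every $2$-form is uniquely a sum
\begin{equation}\label{eq:split}
\alpha=f\omega+\beta+\gamma,
\end{equation}
where $f$ is a function, $J\beta=-\beta$ and $*\gamma=-\gamma$. The primitive part of $\alpha$ is $\beta+\gamma$. Moreover $*\beta=\beta$ and $J\gamma=\gamma$, so that
\begin{equation}\label{eq:trace}
J\alpha+*\alpha=2f\omega=\alpha+J*\alpha .
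\end{equation}
The star on $2$-forms is conformally invariant. Hence in \eqref{eq:split} and \eqref{eq:trace} we may replace $\omega$ by any conformal multiple of it.

A closed form of type $\beta$ or $\gamma$ is also coclosed. Thus $\HH^{(2,0)(0,2)}_J$ is the space of closed $J$-anti-invariant forms, and its dimension $h^-_J$ depends only on $J$. Likewise $\HH^-_g$ is the space of closed anti-self-dual forms, and by Hodge theory its dimension is the negative index $b^-$ of the intersection form.

\section{The space of $(d+d^c)$-harmonic $2$-forms}

This section proves Theorem \ref{thm:A}(i). Fix a Gauduchon metric $(\tom,\tilde g)$ conformal to $(\omega,g)$.

\begin{lemma}\label{lem:stokes}
A function $f$ satisfies $dJd(f\tom)=0$ if and only if it is constant.
\end{lemma}

\begin{proof}
Constants are solutions because $Jd\tom$ is closed. For the converse we may take $f$ real. Applying Stokes' theorem to the closed forms $Jd(f\tom)$ and $Jd\tom$, and \eqref{eq:one} to the metric $\tilde g$, we get
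\[
0=\int_M df\wedge Jd(f\tom)
=\int_M df\wedge Jdf\wedge\tom+\frac12\int_M d(f^2)\wedge Jd\tom
=-\|df\|^2_{\tilde g}.\qedhere
\]
\end{proof}

By the Hodge decomposition, every $2$-form is the sum of a closed and a coclosed form. So we can write $\tom=a+*b$ with $a$ and $b$ closed. Following Holt \cite{Hol22}, we set
\begin{equation}\label{eq:gamma0}
\gamma_0:=b-*b .
\end{equation}
This form is anti-self-dual, and $\tom+\gamma_0=a+b$ is closed. The choice $*b=d^*\mu$ gives the form $\gamma_0=-d*\mu-d^*\mu$ used in \cite{ST23b}.

\begin{theorem}\label{thm:ddc}
We have $\HH^2_{d+d^c}=\C\langle\tom+\gamma_0\rangle\oplus\HH^-_g\oplus\HH^{(2,0)(0,2)}_J$. In particular $h^2_{d+d^c}=b^-+1+h^-_J$.
\end{theorem}

\begin{proof}
Write $\alpha=f\tom+\beta+\gamma$ as in \eqref{eq:split}. The forms $\alpha$ and $J\alpha$ are both closed exactly when $\beta$ and $f\tom+\gamma$ are. In that case $d*\alpha=2\,d(f\tom)$ by \eqref{eq:trace}. So \eqref{eq:c} becomes
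\begin{equation}\label{eq:system}
\alpha\in\HH^2_{d+d^c}\iff d\beta=0,\quad d(f\tom+\gamma)=0,\quad dJd(f\tom)=0 .
\end{equation}
By Lemma \ref{lem:stokes}, the third equation says that $f$ is constant. The second then says that the anti-self-dual form $\gamma-f\gamma_0$ is closed. Therefore
\[
\alpha=f(\tom+\gamma_0)+(\gamma-f\gamma_0)+\beta
\]
lies in $\HH^2_{d+d^c}$ if and only if $f\in\C$, $\gamma-f\gamma_0\in\HH^-_g$ and $\beta\in\HH^{(2,0)(0,2)}_J$. The sum is direct because the splitting \eqref{eq:split} is unique.
\end{proof}

To apply this to every metric one can quote \cite{Gau77}: each conformal class of $J$-compatible metrics on $M$ contains a Gauduchon metric. We end the section by showing that the dimension formula can do without that theorem. The idea is a logarithmic estimate of the kind used for the weak maximum principle in \cite[Section 8.1]{GT}. Droniou and V\'azquez \cite{DV09} proved that the kernel is one-dimensional for the corresponding Neumann problem in Euclidean domains.

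\begin{proposition}\label{prop:noG}
For any $J$-compatible metric, the space $K:=\{f: dJd(f\omega)=0\}$ is one-dimensional, and $h^2_{d+d^c}=b^-+\dim K+h^-_J$.
\end{proposition}

\begin{proof}
The derivation of \eqref{eq:system} did not use the Gauduchon condition, so it holds with $\omega$ in place of $\tom$. For each $f$, the construction \eqref{eq:gamma0} applied to $f\omega$ gives an anti-self-dual $\gamma$ with $d(f\omega+\gamma)=0$. This $\gamma$ is unique modulo $\HH^-_g$, which proves the formula for $h^2_{d+d^c}$.

Define the real $1$-form $\theta$ by $d\omega=\theta\wedge\omega$. By \eqref{eq:one} we have $Jd(f\omega)=-*(df+f\theta)$, so $K$ is the kernel of the real operator $Qf:=d^*(df+f\theta)$. This operator is the Laplacian plus lower-order terms, so it has index $0$. It is not onto, since $Qf$ always has integral zero. Hence $K\neq0$.

Let $f\in K$ be real. For $t>0$ put $s:=tf$ and $u:=\arsinh s$. With $L^2$ products,
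\[
0=\langle Qs,\arctan s\rangle
=\Big\langle ds+s\theta,\frac{ds}{1+s^2}\Big\rangle
=\|du\|^2+\Big\langle\frac{s\,\theta}{\sqrt{1+s^2}},du\Big\rangle ,
\]
so $\|du\|\le\|\theta\|$. By the Poincar\'e inequality, $\int_M\int_M|u(x)-u(y)|^2$ is bounded independently of $t$. On the open set $\{f>0\}\times\{f<0\}$ the integrand increases to $\infty$ as $t\to\infty$, so this set is empty. Thus no real element of $K$ changes sign. Integration over $M$ is therefore injective on the real elements of $K$, and $\dim K\le1$.
\end{proof}

\section{The space of $(d+d^\Lambda)$-harmonic $2$-forms}

This section proves Theorem \ref{thm:A}(ii) and compares it with the printed statement. Harmonicity refers to the given metric $(\omega,g)$, and $\tom$ is again a Gauduchon metric in its conformal class.

\begin{theorem}\label{thm:ddlambda}
If $d\tom=0$, then $\HH^2_{d+d^\Lambda}=\C\langle\tom\rangle\oplus\PH^2_{d+d^\Lambda}$. Otherwise $\HH^2_{d+d^\Lambda}=\PH^2_{d+d^\Lambda}$.
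\end{theorem}

\begin{proof}
If a form $f\tom$ is closed, then it lies in $\HH^2_{d+d^\Lambda}$ by \eqref{eq:l}, because it is fixed by $J$ and by $*$. Conversely, if $\alpha=f\tom+\beta+\gamma$ lies in $\HH^2_{d+d^\Lambda}$, then $2f\tom=\alpha+J*\alpha$ is closed. Hence
\[
\HH^2_{d+d^\Lambda}=\{f\tom : d(f\tom)=0\}\oplus\PH^2_{d+d^\Lambda}.
\]
By Lemma \ref{lem:stokes}, $f$ is constant in the first summand. That summand is therefore $\C\langle\tom\rangle$ if $d\tom=0$, and zero otherwise.
\end{proof}

\begin{example}\label{ex:torus}
Let $\omega_0$ be a flat K\"ahler form on a complex $2$-torus, and let $\omega=e^v\omega_0$ with $v$ real and non-constant. Then $d\omega=dv\wedge\omega\neq0$. However, $\omega_0$ is closed and is fixed by $J$ and $*$, so it belongs to $\HH^2_{d+d^\Lambda}$ for the metric $\omega$. It is not primitive. Thus $d\omega\ne0$ does not imply $\HH^2_{d+d^\Lambda}=\PH^2_{d+d^\Lambda}$.
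\end{example}

\begin{remark}\label{rem:compare}
If $\omega$ is Gauduchon, and in particular if it is closed, we may take $\tom=\omega$. Theorem \ref{thm:ddlambda} is then the statement printed in \cite{ST23b}. If $\omega$ is not conformal to a closed form, then $d\omega\neq0$ and $d\tom\neq0$, and the two statements agree again. In the only remaining case the printed statement fails, exactly as in Example \ref{ex:torus}. The gap in \cite[Section 5]{ST23b} is the step from $d(f\omega)=0$ to the constancy of $f$, which requires $\omega$ to be Gauduchon.
\end{remark}

\section{Bott-Chern numbers of compact complex surfaces}

We now assume that $J$ is integrable and deduce Theorem \ref{thm:B}. Two standard results are needed.
\begin{itemize}
\item By \cite{Sch07}, $H^{p,q}_{BC}$ is isomorphic to the space of $(p,q)$-forms in $\HH^{p+q}_{d+d^c}$. Moreover $h^{p,q}_{BC}=h^{q,p}_{BC}=h_A^{2-p,2-q}$, where $h^{p,q}_A$ are the Aeppli numbers.
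\item By \cite[Chapter IV, Theorems 2.7 and 2.14]{BHPV04}, the triple $(h^{1,0}_{\bar\partial},h^{0,1}_{\bar\partial},h^{2,0}_{\bar\partial})$ equals $\big(\frac{b_1}2,\frac{b_1}2,\frac{b^+-1}2\big)$ for even $b_1$, and $\big(\frac{b_1-1}2,\frac{b_1+1}2,\frac{b^+}2\big)$ for odd $b_1$.
\end{itemize}
Pluriharmonic functions on $M$ are constant, so $h^{0,0}_{BC}=1$ and $h^{2,2}_{BC}=h^{0,0}_A=1$. The rest of Theorem \ref{thm:B} follows from the next statement, which does not involve the parity of $b_1$.

\begin{theorem}\label{thm:BC}
On a compact connected complex surface,
\[
h^{1,0}_{BC}=h^{1,0}_{\bar\partial},\qquad
h^{2,0}_{BC}=h^{2,0}_{\bar\partial},\qquad
h^{1,1}_{BC}=b^-+1,\qquad
h^{2,1}_{BC}=h^{0,1}_{\bar\partial}.
\]
\end{theorem}

\begin{proof}
We use the classical computation behind \cite[Chapter IV, Lemma 2.1]{BHPV04}. Let $\eta$ be a $(0,1)$-form with $\partial\bar\partial\eta=0$. Then $\bar\partial\eta$ is a closed self-dual form of type $(0,2)$, so
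\[
\|\bar\partial\eta\|^2=\int_M\bar\partial\eta\wedge\partial\bar\eta=\int_M\bar\partial\eta\wedge d\bar\eta=0 .
\]
Thus $\ker\partial\bar\partial=\ker\bar\partial$ on $(0,1)$-forms. This gives $H^{0,1}_A=H^{0,1}_{\bar\partial}$, hence $h^{2,1}_{BC}=h^{0,1}_{\bar\partial}$.

Taking for $\eta$ the conjugate of a holomorphic $1$-form shows that holomorphic $1$-forms are closed. Holomorphic $2$-forms are closed by bidegree. Since $H^{p,0}_{BC}$ is the space of closed holomorphic $p$-forms, we obtain $h^{p,0}_{BC}=h^{p,0}_{\bar\partial}$ for $p=1,2$.

Finally, by Theorem \ref{thm:ddc} the $(1,1)$-forms in $\HH^2_{d+d^c}$ form the space $\C\langle\tom+\gamma_0\rangle\oplus\HH^-_g$, whose dimension is $b^-+1$.
\end{proof}

\end{document}
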